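\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\title[Entire solutions with bounded Hessian]
{Classification of entire solutions with bounded Hessian of the coupled-drift Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the entire convex solutions with bounded Hessian of
\[
\det D^2u=\exp\{-a\cdot Du+b\cdot x-c_0\},\qquad a\cdot b>0,
\]
in every dimension. Such a solution has two invariants: its gradient image $\Omega$, which is an open convex set, and a limiting Hessian $A>0$ with $Aa=b$. We attach to the pair $(\Omega,A)$ an index $\lambda$, defined by an integral test of the kind that governs the law of the iterated logarithm. Every solution has $\lambda\le1$. Every pair with $\lambda<1$ comes from exactly one solution, up to translations and additive constants. This determines precisely which convex sets occur as gradient images of these solutions, and it classifies the solutions outside the critical case $\lambda=1$. For $n\ge2$ they form an infinite-dimensional family.
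\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq:main}
\det D^2u=\exp\{-a\cdot Du+b\cdot x-c_0\},\qquad D^2u>0,\qquad x\in\R^n,
\end{equation}
where $a,b\in\R^n$ and $c_0\in\R$. A \emph{solution} is always smooth and defined on all of $\R^n$.

When $a=b=0$, all solutions are quadratic polynomials, by the theorem of J\"orgens, Calabi and Pogorelov (see \cite{Figalli}). When $a\ne0$, solutions exist only if $a\cdot b>0$. This was proved by Li and Xu \cite{LiXu} for $b=0$, by Wu and Xu for $a\cdot b<0$, by Song, Wu and Xu in the plane, and in general by L.~Wang \cite{Wang}. We refer to \cite{Wang} for this literature and for the relation with Lagrangian translating solitons in pseudo-Euclidean space.

For $a\cdot b>0$ the question is what the solutions are. Xu and Zhu answered it for $n=1$. In higher dimensions, \cite{Wang} exhibits quadratic solutions and planar fronts $\frac12x^\top Ax+H(\ell\cdot x)$. It also shows, as a special case of a theorem on periodic media, that a solution at bounded distance from a strictly convex quadratic polynomial is itself quadratic. Further examples come from K\"ahler geometry. A solution of \eqref{eq:main} is the potential of a torus-invariant steady K\"ahler--Ricci soliton on $(\mathbb C^*)^n$, whose moment image is $Du(\R^n)$. The solitons of Cao \cite{Cao}, Apostolov--Cifarelli \cite{AC} and Chan--Conlon--Lai \cite{CCL} are of this type, with polyhedral moment image. Ustinovskiy \cite{Ust} proved flatness when the metric on $(\mathbb C^*)^n$ is complete.

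We consider all solutions with bounded Hessian, that is, all those whose torus orbits have bounded size. No completeness, symmetry or asymptotic behavior is assumed, and the gradient image is arbitrary. From now on $a\cdot b>0$, and
\[
\cA=\{A=A^\top>0:\ Aa=b\}.
\]
This is a nonempty convex set of dimension $n(n-1)/2$. Let $\Omega\subset\R^n$ be a nonempty open convex set, let $y_0\in\Omega$, and let $A\in\cA$. Define
\begin{equation}\label{eq:r}
r(s)=\inf\bigl\{|A^{-1/2}(y-y_0-sb)|:\ y\notin\Omega\bigr\},\qquad s\ge0,
\end{equation}
and
\begin{equation}\label{eq:index}
\lambda(\Omega,A)=\inf\Bigl\{\kappa>0:\ \int_1^\infty\exp\Bigl(-\kappa\,\frac{r(s)^2}{4s}\Bigr)\frac{ds}{s}<\infty\Bigr\}\in[0,\infty].
\end{equation}
We set $\lambda(\R^n,A)=0$. Changing $y_0$ changes $r$ by a bounded amount, so $\lambda$ does not depend on $y_0$. If $\lambda<\infty$, then $\Omega+sb\subset\Omega$ for all $s\ge0$, and $r(s)$ increases to infinity.

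\begin{thm}\label{thm:necessary}
Let $u$ be a solution of \eqref{eq:main} with bounded Hessian, and let $\Omega_u=Du(\R^n)$. There is a matrix $A_u\in\cA$ such that
\[
D^2u(x)\le A_u,\qquad \lim_{s\to\infty}D^2u(x+sa)=A_u\qquad\text{for every }x\in\R^n.
\]
Moreover, $\Omega_u$ is open and convex, and $\lambda(\Omega_u,A_u)\le1$.
\end{thm}

Our main result is the converse, together with uniqueness.

\begin{thm}\label{thm:classification}
Let $\Omega\subset\R^n$ be a nonempty open convex set and let $A\in\cA$. If $\lambda(\Omega,A)<1$, then \eqref{eq:main} has a solution $u$ with bounded Hessian such that
\[
\Omega_u=\Omega,\qquad A_u=A.
\]
The solutions with these properties are exactly the functions $u(x+\xi)+C$ with $b\cdot\xi=0$ and $C\in\R$.
\end{thm}

The quadratic solutions correspond to $\Omega=\R^n$, and the fronts of \cite{Wang} correspond to half-spaces. If only the gradient image is prescribed, the two theorems leave no borderline case.

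\begin{cor}\label{cor:image}
Let $\Omega\subset\R^n$ be a nonempty open convex set, let $y_0\in\Omega$, and put $d(s)=\dist(y_0+sb,\R^n\setminus\Omega)$.
\begin{enumerate}
\item[\textnormal{(i)}] $\Omega$ is the gradient image of a solution of \eqref{eq:main} with bounded Hessian if and only if
\[
\int_1^\infty e^{-\kappa\, d(s)^2/s}\,\frac{ds}{s}<\infty\qquad\text{for some }\kappa>0.
\]
\item[\textnormal{(ii)}] Suppose that $d(s)^2/(s\log\log s)\to\infty$. Then $u\mapsto A_u$ is a bijection from the set of such solutions, taken modulo constants and translations orthogonal to $b$, onto $\cA$.
\end{enumerate}
\end{cor}

For example, let $n\ge2$ and $a=b=e_n$, so that $\cA$ consists of the matrices $A=\operatorname{diag}(A',1)$. Let $\Omega=\{y_n>\varphi(|y'|)\}$ with $\varphi$ convex and increasing. If $\varphi(t)=t^p$ with $1\le p<2$, there is exactly one solution for each $A'>0$, up to the symmetries above. If $\varphi(t)=t^2$, there is none. The transition occurs at $\varphi(t)\sim\gamma t^2/\log\log t$, where
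\[
\lambda(\Omega,A)=4\gamma\,\lambda_{\max}(A').
\]

Three cases are not settled here. We do not decide existence or uniqueness when $\lambda(\Omega,A)=1$. We do not treat solutions with unbounded Hessian, of which Cao's soliton is an example for $n\ge2$. Nor do we treat the regime $a=0$, $b\ne0$.

The iterated logarithm has a simple origin. Under the diffusion generated by the linearized operator, the gradient $Du$ is a martingale plus the drift $b$, and it never leaves $\Omega_u$. At large times it resembles a Brownian motion with covariance $2A_u$. Condition \eqref{eq:index} is a coarse form of the Kolmogorov--Petrovsky test \cite{Petrovsky} for such a motion to stay in $\Omega_u$ forever.

For Theorem~\ref{thm:classification} we regard the Legendre transform of $u$ as an ancient solution of a parabolic equation, and we compare it with a quadratic polynomial at each scale. The comparison follows the compactness scheme of Avellaneda--Lin \cite{AL} and Caffarelli (see \cite{CC}). The new feature is a Gaussian weight whose growth is just below the limit allowed by the heat equation. In the weighted norm, the error caused by $\partial\Omega$ at scale $s$ is bounded by the integrand of \eqref{eq:index}, so the errors are summable when $\lambda<1$. This one estimate yields both compactness and uniqueness.

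Several other ideas are borrowed. Lemma~\ref{lem:concavity} is an inequality of Aronson--B\'enilan type. It expresses the nonnegativity of the scalar curvature (compare \cite{Chen}), and the identity behind it is used in \cite{Wang} for $a\cdot b=0$. Identifying $A_u$ through the subsolution property of second derivatives follows Caffarelli--Li \cite{CL}. The superposition of fronts in Section~\ref{sec:classification} is modeled on the construction of entire solutions of the Fisher--KPP equation by Hamel and Nadirashvili \cite{HN}.

Section~\ref{sec:hessian} constructs the limiting Hessian, and Section~\ref{sec:test} completes the proof of Theorem~\ref{thm:necessary}. Section~\ref{sec:estimates} contains the weighted estimates. Theorem~\ref{thm:classification} and Corollary~\ref{cor:image} are proved in Section~\ref{sec:classification}.

\section{The limiting Hessian}\label{sec:hessian}

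Throughout this section $u$ solves \eqref{eq:main} and $D^2u\le\Lambda I$. Its Legendre transform is denoted by $u^*$. The set $\Omega_u$ is open, lies in $\{u^*<\infty\}$, and contains the interior of that set. Hence it equals that interior and is convex. Put
\[
\theta=-\log\det D^2u=a\cdot Du-b\cdot x+c_0,\qquad \theta_*=\inf\theta>-\infty,
\]
and, for $s\ge0$,
\[
U(x,s)=u(x+sa)-s\,b\cdot x-\tfrac12s^2\,a\cdot b+c_0s.
\]
Then
\begin{equation}\label{eq:flow}
U_s(x,s)=\theta(x+sa),\qquad U_s+\log\det D^2U=0.
\end{equation}
This is a parabolic equation in which $s$ is \emph{backward} time, so information passes from large $s$ to small $s$.

We use the interior estimates of Krylov--Safonov, Evans--Krylov and Schauder \cite{CC,Lieberman}. In particular, suppose that a solution of $U_s+\log\det D^2U=0$ has its Hessian between two positive multiples of $I$ on $B_1\times[0,1]$. Then all derivatives of the Hessian are bounded on $B_{1/2}\times[0,\frac12]$. The analogous local statement holds for \eqref{eq:main}.

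Since $U(\cdot,s)\ge u+s\theta_*$, the domain of $u^*$ is contained in that of $U(\cdot,s)^*$. Thus
\begin{equation}\label{eq:recession}
\Omega_u+sb\subset\Omega_u\qquad(s\ge0).
\end{equation}

Let $\cL=\partial_s+U^{ij}\partial_{ij}$, where $(U^{ij})=(D^2U)^{-1}$. Differentiating \eqref{eq:flow} gives
\[
\cL U_k=\cL U_s=0,\qquad \cL U_{\xi\xi}\ge0\quad(\xi\in\R^n),
\]
and
\begin{equation}\label{eq:LUss}
\cL U_{ss}=U^{ip}U^{jq}U_{ijs}U_{pqs}\ge\frac1n\bigl(U^{ij}U_{ijs}\bigr)^2=\frac1nU_{ss}^2.
\end{equation}
The function $z=x\cdot(DU(x,s)-Du(0))$ satisfies $\cL z=2n$. By convexity,
\begin{equation}\label{eq:z}
\begin{aligned}
z&\ge U(x,s)-U(0,s)-Du(0)\cdot x\\
&\ge\bigl[u(x)-u(0)-Du(0)\cdot x\bigr]-\bigl[U(0,s)-u(0)-s\theta_*\bigr].
\end{aligned}
\end{equation}
The first bracket is nonnegative and tends to infinity with $|x|$, by strict convexity.

\begin{lem}\label{lem:max}
Let $Z\in C^2(\R^n\times[0,T])$ be bounded above. If $Z(\cdot,T)\le0$ and $\cL Z\ge0$ on $\{Z>0\}$, then $Z\le0$.
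\end{lem}

\begin{proof}
For large $C$, the function $\zeta=z+C+(2n+1)(T-s)$ is nonnegative and proper on the strip, and $\cL\zeta=-1$. If $Z$ is positive somewhere, then for small $\varepsilon>0$ the function $Z-\varepsilon\zeta$ has a positive maximum. It is attained at a point with $s<T$ and $Z>0$. There $0\ge\cL(Z-\varepsilon\zeta)\ge\varepsilon$, which is absurd.
\end{proof}

\begin{lem}\label{lem:concavity}
We have $U_{ss}\le0$. Moreover, let $x_0\in\R^n$, $S\ge0$, $T>0$, and
\[
g=U(\cdot,S+T)-U(\cdot,S)-T\theta_*.
\]
Then
\begin{equation}\label{eq:g1}
0\le g(x_0)\le T\bigl(U_s(x_0,S)-\theta_*\bigr),\qquad |Dg(x_0)|^2\le2\Lambda g(x_0),
\end{equation}
and for every $x$,
\begin{equation}\label{eq:g2}
0\le T\bigl(U_s(x,S+T)-\theta_*\bigr)\le g(x)\le2g(x_0)+\Lambda|x-x_0|^2.
\end{equation}
\end{lem}

\begin{proof}
The function $U_{ss}=a^\top D^2U\,a-a\cdot b$ is bounded. By \eqref{eq:LUss}, Lemma~\ref{lem:max} applies to $U_{ss}-n/(T-s+\sigma)$ when $\sigma>0$ is small. Letting $T\to\infty$ gives $U_{ss}\le0$.

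The estimates involving $U_s$ follow by writing $g=\int_S^{S+T}(U_s-\theta_*)\,ds$. The other two follow from $g\ge0$ and $D^2g\le\Lambda I$.
\end{proof}

\begin{prop}\label{prop:hessian}
There is $A\in\cA$ with $D^2u\le A$ and $\det A=e^{-\theta_*}$ such that, for every $x_0$, the functions
\[
U^R(x,s)=R^{-2}\bigl(U(x_0+Rx,R^2s)-u(x_0)-R\,Du(x_0)\cdot x\bigr)
\]
converge to $\frac12x^\top Ax+\theta_*s$ in $C^\infty_{\rm loc}(\R^n\times(0,\infty))$ as $R\to\infty$. In particular, $D^2u(x_0+sa)\to A$ as $s\to\infty$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:concavity} with $S=0$ and a base point at which $\theta$ is close to $\theta_*$. This shows that $U_s(x,s)\to\theta_*$ as $s\to\infty$, for every $x$.

Now take $x_0=0$. By the same lemma, $U^R$ and $U^R_s$ are locally bounded in $\{s>0\}$, uniformly for $R\ge1$. Since $D^2U^R\le\Lambda I$ and $\det D^2U^R=\exp(-U^R_s)$, the equation is locally uniformly parabolic. So every sequence $R\to\infty$ has a subsequence along which $U^R$ converges smoothly to a solution $\widehat U$. This limit satisfies
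\[
\widehat U\ge\theta_*s,\qquad \widehat U_s\ge\theta_*,
\]
with equality in both on the axis $x=0$. The strong maximum principle gives $\widehat U_s\equiv\theta_*$, so $\det D^2\widehat U\equiv e^{-\theta_*}$. By the J\"orgens--Calabi--Pogorelov theorem,
\[
\widehat U=\tfrac12x^\top Ax+\theta_*s
\]
for some $A>0$ with $\det A=e^{-\theta_*}$. Finally, $D^2u(R^2a)\,a-b=R^{-1}DU^R_s(0,1)\to0$, so $Aa=b$.

We claim that $D^2u(0)\le A$. Let $C=\theta(0)-\theta_*$ and
\[
\zeta=R^{-2}z+C+2n(1-R^{-2}s).
\]
Then $\cL\zeta=0$, and $\zeta\ge0$ on $\R^n\times[0,R^2]$ by \eqref{eq:z} and \eqref{eq:g1}. Also $\zeta(Rx,R^2)\ge U^R(x,1)-U^R(0,1)$. Given $m\ge1$, convexity therefore provides $K$ such that $\zeta(Rx,R^2)\ge m$ for $|x|\ge K$ and all large $R$ in the subsequence. On $|x|\le K$ we have $D^2U^R(x,1)\to A$. Hence, for a unit vector $\xi$ and large $R$,
\[
Z=U_{\xi\xi}-\xi^\top A\xi-\frac{1+\Lambda\zeta}{m}
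\]
is nonpositive at $s=R^2$. Lemma~\ref{lem:max} gives $Z(0,0)\le0$. As $\zeta(0,0)=C+2n$, the claim follows by letting $m\to\infty$.

A different base point gives the same $A$ along the same subsequence. Thus $D^2u\le A$ everywhere. Any other subsequential limit $A'$ is a limit of values of $D^2u$, so $A'\le A$, and by symmetry $A'=A$.
\end{proof}

\section{The integral test}\label{sec:test}

Let $A\in\cA$, and replace $u(x)$ by $u(A^{-1/2}x)$. Both drift vectors become $A^{1/2}a=A^{-1/2}b$. The gradient image is multiplied by $A^{-1/2}$, and the distance in \eqref{eq:r} becomes Euclidean. After subtracting a linear function and translating $x$, we may move any given point of the gradient image to the origin and remove the constant from the equation. It therefore suffices to treat $A=I$ and
\begin{equation}\label{eq:norm}
\log\det D^2u=b\cdot(x-Du),\qquad b\ne0.
\end{equation}
We call a solution of \eqref{eq:norm} \emph{normalized} if $D^2u\le I$ and $\inf\theta=0$. By Proposition~\ref{prop:hessian}, this means exactly that the Hessian is bounded and $A_u=I$.

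\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
In view of Section~\ref{sec:hessian}, it remains to show that a normalized solution has $\lambda=\lambda(\Omega_u,I)\le1$. Suppose that $1<\kappa^2<\lambda$ for some $\kappa>1$. Choose $\delta>0$ and an integer $m\ge1$ with
\begin{equation}\label{eq:room}
e^{\delta}(1-\kappa^{-m})^{-1}<\kappa.
\end{equation}
Choose $x_0$ with $\theta(x_0)\le\delta/4$, and define $r$ using $y_0=Du(x_0)$.

By \eqref{eq:recession}, $r$ is nondecreasing. The divergence of the integral in \eqref{eq:index} with exponent $\kappa^2$ therefore gives
\[
\sum_j\exp\Bigl(-\kappa\,\frac{r(\kappa^j)^2}{4\kappa^j}\Bigr)=\infty.
\]
Restricting $j$ to a suitable residue class modulo $m$, we obtain times $s_k=\kappa^ms_{k-1}$ such that
\[
\sum_k\pi_k=\infty,\qquad\text{where }\pi_k=\exp\Bigl(-\kappa\frac{r_k^2}{4s_k}\Bigr),\quad r_k=r(s_k).
\]
By convexity there are unit vectors $\nu_k$ with
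\begin{equation}\label{eq:halfspace}
\Omega_u\subset\{y:\ \nu_k\cdot(y-y_0-s_kb)<r_k\}.
\end{equation}

Let $X_t$ be the diffusion started at $x_0$ with generator $L=u^{ij}\partial_{ij}+b\cdot D$. Let $\tau$ be the first time at which $\theta(X_t)=\delta$. Until then $e^{-\delta}I\le D^2u(X_t)\le I$, so there is no explosion. Differentiating \eqref{eq:norm} gives $Lu_k=b_k$, and hence $L\theta=0$. Optional stopping yields $\PP(\tau<\infty)\le1/4$.

For $t\le\tau$ we can write $Du(X_t)=y_0+tb+M_t$, where $M$ is a continuous martingale with
\begin{equation}\label{eq:bracket}
2e^{-\delta}I\le\frac{d\langle M\rangle_t}{dt}\le2I.
\end{equation}
Continue $M$ after $\tau$ by Brownian increments, so that \eqref{eq:bracket} holds for all $t$. Consider the events
\[
\mathcal E_k=\{\nu_k\cdot M_{s_k}\ge r_k\},\qquad \mathcal G_k=\{|M_{s_{k-1}}|\le\sqrt{8ns_k}\}.
\]
By \eqref{eq:halfspace}, no $\mathcal E_k$ occurs when $\tau=\infty$. By Chebyshev's inequality, $\PP(\mathcal G_k)\ge3/4$.

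Let $(\mathcal F_t)$ be the underlying filtration and $\Delta=s_k-s_{k-1}$. The Dambis--Dubins--Schwarz theorem \cite{RY} gives
\[
\nu_k\cdot(M_{s_k}-M_{s_{k-1}})=\beta(T),\qquad 2e^{-\delta}\Delta\le T\le2\Delta,
\]
where $\beta$ is a standard Brownian motion independent of $\mathcal F_{s_{k-1}}$. On $\mathcal G_k$, the event $\mathcal E_k$ occurs provided that
\[
\beta(2e^{-\delta}\Delta)\ge r_k+(\sqrt{8n}+1)\sqrt{s_k}
\]
and $\beta$ does not drop more than $\sqrt{s_k}$ below that value before time $2\Delta$. The Gaussian tail estimate and \eqref{eq:room} now give a constant $c>0$ with
\[
\PP(\mathcal E_k\mid\mathcal F_{s_{k-1}})\ge c\,\pi_k1_{\mathcal G_k}.
\]

The series $\sum\pi_k1_{\mathcal G_k}$ diverges with probability at least $3/4$. Otherwise it would be bounded on an event $F$ with $\PP(F)>1/4$, while its integral over $F$ is at least $(\PP(F)-\frac14)\sum\pi_k=\infty$.

By L\'evy's extension of the Borel--Cantelli lemma \cite{Durrett}, infinitely many $\mathcal E_k$ occur almost surely on the event where the conditional probabilities have infinite sum. So some $\mathcal E_k$ occurs with probability at least $3/4$. This contradicts $\PP(\tau=\infty)\ge3/4$.
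\end{proof}

\section{A priori estimates}\label{sec:estimates}

Let $u$ be a normalized solution with $0\in\Omega_u$. Put $Q(y)=\frac12|y|^2$ and $\psi=u^*-Q$. The function $\psi$ is convex, because $D^2u\le I$. On the convex set
\[
\cD=\{(y,s):\ s\ge0,\ y+sb\in\Omega_u\},
\]
whose slices $\cD_s$ increase with $s$, define
\[
\Psi(y,s)=\psi(y+sb).
\]
Then $Q+\Psi(\cdot,s)$ is the Legendre transform of $U(\cdot,s)$, and
\begin{equation}\label{eq:dual}
\Theta:=-\Psi_s=\log\det(I+D^2\Psi)\ge0.
\end{equation}
We have $\Theta(y,s)=U_s(x,s)$ when $y=DU(x,s)$. Since $\psi$ is convex, $\Theta$ is nonincreasing in $s$.

By a \emph{quadratic solution} with Hessian $B$ we mean a function
\[
q(y,s)=P(y)+(S-s)\log\det(I+B),
\]
where $S\in\R$, $P$ is a polynomial, and $D^2P=B$ is constant with $|B|\le\frac12$. It satisfies $-q_s=\log\det(I+D^2q)$. We write $G:D^2W=G^{ij}W_{ij}$ and
\[
\omega_\kappa(y,s)=\exp\Bigl(\kappa\frac{|y|^2}{4s}\Bigr).
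\]

\subsection{Local estimates and growth}

\begin{lem}\label{lem:local}
Let $q$ be a quadratic solution with Hessian $B$, and let $\varepsilon\le1$. Suppose that $B_h(y)\times[s-h^2,s+h^2]\subset\cD$ and that $|\Psi-q|\le\varepsilon h^2$ on this cylinder. Then $|D^2\Psi(y,s)-B|\le C(n)\varepsilon$.
\end{lem}

\begin{proof}
On $B_h(y)\times[s,s+h^2]$, the monotonicity of $\Theta$ gives
\[
\Theta\le h^{-2}\bigl(\Psi(\cdot,s-h^2)-\Psi(\cdot,s)\bigr)\le C.
\]
Hence $0\le D^2\Psi\le CI$ there. By the Evans--Krylov estimate, the rescaled function $\Psi-q$ solves a uniformly parabolic linear equation with uniformly H\"older coefficients in a smaller cylinder. The Schauder estimate finishes the proof.
\end{proof}

The next lemma controls $\Psi$ up to the boundary, with no assumption on the shape of $\Omega_u$.

\begin{lem}\label{lem:growth}
Let $\ell_S$ be the tangent plane of $\Psi(\cdot,S)$ at $y=0$.
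\begin{enumerate}
\item[\textnormal{(i)}] There are constants $\delta_0,C>0$, depending only on $n$, such that if $S>0$ and $\Theta(0,S)\le\delta_0$, then
\[
0\le\Psi(y,s)-\ell_S(y)\le C(|y|^2+S)\qquad\text{for }(y,s)\in\cD,\ s\le S.
\]
\item[\textnormal{(ii)}] As $S\to\infty$, we have $\Theta(0,S)\to0$ and, for each $\kappa>0$,
\[
\sup_{\cD_S}\frac{|\Psi(\cdot,S)-\ell_S|}{S\,\omega_\kappa(\cdot,S)}\to0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The lower bound holds because $\Psi$ is convex in $y$ and nonincreasing in $s$.

For the upper bound let $F=Q+\Psi-\ell_S$. Subtracting $\ell_S$ amounts to translating $U$ in $x$ and adding a constant. After this change, $U(\cdot,S)$ has minimum value $0$ at $x=0$, and $U_s(0,S)\le\delta_0$. Take $c=e^{-2}/4$ and $\delta_0=2c^2$. For $T>0$, Lemma~\ref{lem:concavity} with $\Lambda=1$ and $\theta_*=0$ gives
\[
|DU(0,S+T)|\le2c\sqrt T,\qquad U_s(\cdot,S+T)\le2\quad\text{in }B_{\sqrt T}.
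\]
Thus $D^2U(\cdot,S+T)\ge e^{-2}I$ in $B_{\sqrt T}$, and the gradient maps this ball onto a set containing $B_{2c\sqrt T}$. Since $U(\cdot,S+T)\ge0$, we obtain
\begin{equation}\label{eq:core}
B_{2c\sqrt T}\subset\cD_{S+T},\qquad F(\cdot,S+T)\le T\quad\text{in }B_{2c\sqrt T}.
\end{equation}

Fix $(y_1,s_1)\in\cD$ with $s_1\le S$. Let
\[
T=S+c^{-2}|y_1|^2,\qquad T'=S+T-s_1\in[T,2T],\qquad \varrho=\frac{2T'}{c\sqrt T},
\]
and write $t=s-s_1$. The compact cone $\{\varrho|y-y_1|\le t\le T'\}$ has its base in the ball of \eqref{eq:core}. By convexity it lies in $\cD$. On this cone define
\begin{gather*}
H=-\sqrt{t^2-\varrho^2|y-y_1|^2}+h(t),\\
h(t)=\int_t^{T'}\Bigl(n\log_+\frac{\varrho^2}{t'}+C_n\Bigr)dt'.
\end{gather*}
With $w=t/\sqrt{t^2-\varrho^2|y-y_1|^2}\ge1$, we have
\[
H_s=-w+h',\qquad\det D^2H=(\varrho^2/t)^nw^{n+2}.
\]
So $H_s+\log\det D^2H<0$ if $C_n$ is large.

Since $F_s+\log\det D^2F=0$, the function $F-H$ has no maximum at an interior point of the cone. It has none at the vertex, or at a lateral point with $t<T'$, because $H$ has inward derivative $-\infty$ there. Its maximum is therefore attained on the base. This gives
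\[
F(y_1,s_1)\le h(0)+T+T'\le CT,
\]
where we used $\varrho^2\le CT$.

(ii) Apply Proposition~\ref{prop:hessian} at the point $x_0$ with $Du(x_0)=0$, and take Legendre transforms. It follows that $D^2\Psi(\cdot,S)\to0$ uniformly on $B_{K\sqrt S}$, for each fixed $K$. This proves that $\Theta(0,S)\to0$, and it controls the quotient on $B_{K\sqrt S}$. Outside this ball, part (i) bounds the quotient by a constant that tends to $0$ as $K\to\infty$.
\end{proof}

\subsection{Gaussian weights}

Fix an open convex set $\Omega\ni0$ with $\lambda(\Omega,I)<1$, and fix numbers
\[
\lambda(\Omega,I)<\kappa_0<\kappa_1<\kappa_2<1,\qquad 1<\gamma<1/\kappa_2.
\]
From now on, constants depend only on $n$ and these numbers. For $\kappa\in\{\kappa_1,\kappa_2\}$ and $0<s\le1$, put $\sigma=(\gamma\kappa)^{-1}-1>0$ and
\[
\Phi_\kappa=\Bigl(\frac{1+\sigma}{s+\sigma}\Bigr)^{n/2}\exp\frac{|y|^2}{4\gamma(s+\sigma)},\qquad \Xi_\kappa=s^{-n-2}\omega_\kappa.
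\]
Both functions are convex in $y$. A direct computation gives
\[
(\partial_s+\gamma\Delta)\Phi_\kappa=0,\qquad(\partial_s+\gamma\Delta)\Xi_\kappa\le-2\omega_\kappa.
\]
Hence, for every symmetric matrix $G\le\gamma I$ and every $\delta>0$,
\begin{equation}\label{eq:barrier}
(\partial_s+G:D^2)(\Phi_\kappa+\delta\Xi_\kappa)\le-2\delta\omega_\kappa.
\end{equation}
Moreover,
\[
\Phi_\kappa(\cdot,1)=\omega_\kappa(\cdot,1),\qquad\Phi_\kappa\le C\omega_\kappa,\qquad\Phi_\kappa\le Ce^{C|y|^2}.
\]
The last bound is uniform as $s\downarrow0$. This is where $\kappa<1$ is needed.

\begin{lem}\label{lem:step}
There are constants $C_1>0$, $\mu\in(0,\frac14]$ and $\delta\in(0,\frac12)$ with the following property. Let $\kappa\in\{\kappa_1,\kappa_2\}$. Let $W$ be defined on a set $\mathcal O$ with
\[
B_2\times[\mu,\tfrac12]\subset\mathcal O\subset\R^n\times[\mu,\tfrac12],
\]
and let $|W|\le\Phi_\kappa+\delta\Xi_\kappa$ on $\mathcal O$. Suppose that on $B_2\times[\mu,\frac12]$ the function $W$ is smooth and
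\[
|W_s+G:D^2W|\le\delta\omega_\kappa,\qquad|G-I|\le\delta,
\]
for a symmetric matrix field $G$. Then there is a polynomial $P$ of degree at most two, with $|D^2P|\le C_1$, such that
\[
|W(y,\mu)-P(y)|\le\tfrac12\mu\,\omega_\kappa(y,\mu)\qquad\text{whenever }(y,\mu)\in\mathcal O.
\]
\end{lem}

\begin{proof}
Fix $\mu$, and consider a sequence of such functions with $\delta\to0$. By the Krylov--Safonov estimate, a subsequence converges locally uniformly on $B_2\times[\mu,\frac12)$. The limit $W_0$ solves $(\partial_s+\Delta)W_0=0$, and it is bounded by a constant independent of $\mu$.

Let $P$ be the second-order Taylor polynomial of $W_0(\cdot,\mu)$ at $0$. Its coefficients are bounded independently of $\mu$, and
\[
|W_0(y,\mu)-P(y)|\le C|y|^3\le C\mu^{3/2}\omega_\kappa(y,\mu)\qquad(|y|\le1).
\]
For $|y|\ge1$ we simply use
\[
|W(y,\mu)-P(y)|\le Ce^{C|y|^2}+\delta\mu^{-n-2}\omega_\kappa(y,\mu).
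\]
The constants $C$ do not depend on $\mu$. We may thus choose $\mu$ so small that $C\mu^{3/2}\le\mu/4$ and $Ce^{C|y|^2}\le\frac\mu4\omega_\kappa(y,\mu)$ for $|y|\ge1$. The conclusion then holds far out in the subsequence. By contradiction, it holds for all small $\delta$.
\end{proof}

\subsection{The iteration}

Let $r(s)=\dist(sb,\R^n\setminus\Omega)$ and $\rho(s)=\min\{r(s)-1,s\}$. For large $k$ define
\[
S_k=\mu^{-k},\qquad J_k=[\tfrac12S_{k-1},S_k],\qquad p_k=\sup_{s\in J_k}\exp\Bigl(-\kappa_0\frac{\rho(s)^2}{4s}\Bigr).
\]
Choose $\alpha>1$ with $\kappa_0/\alpha>\lambda(\Omega,I)$. Since $\rho$ is nondecreasing, $\rho(t)^2/t\le\alpha\rho(s)^2/s$ for large $s$ and $s/\alpha\le t\le s$. Consequently
\[
p_k\le C(\alpha)\int_{S_{k-1}/(2\alpha)}^{S_k}\exp\Bigl(-\frac{\kappa_0}{\alpha}\frac{\rho(t)^2}{4t}\Bigr)\frac{dt}t.
\]
Replacing $r$ by $\rho$ does not affect the infimum in \eqref{eq:index}. Hence $\sum p_k<\infty$, and in particular $\rho(s)/\sqrt s\to\infty$. Put
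\[
\varepsilon_k=\sum_{j\ge k}p_j,\qquad\bar p_k=\sum_{j\ge k}2^{k-j}p_j.
\]
Then $\varepsilon_k\to0$ and $\sum_{j\ge k}\bar p_j\le2\varepsilon_k$.

\begin{prop}\label{prop:iteration}
There is an integer $k_0$, depending on $\Omega$ but not on $u$, with the following property. Let $u$ be a normalized solution with $\Omega_u\supset\Omega$, and let $k\ge k_0$. Then
\[
\Theta(0,S_{k-1})\le C\varepsilon_k\le\delta_0.
\]
Moreover, there is a quadratic solution $q_k$ with Hessian $B_k$ such that $|B_k|\le C\varepsilon_k$ and
\begin{equation}\label{eq:weighted}
|\Psi-q_k|\le C\bar p_kS_k\,\omega_{\kappa_1}\qquad\text{on }\cD\cap\{s\in J_k\}.
\end{equation}
\end{prop}

\begin{proof}
We omit the index $\kappa_1$ from $\omega$, $\Phi$ and $\Xi$. Take $k_0$ so large that $\rho\ge3\sqrt{S_j}$ on $J_j$ for all $j\ge k_0$.

\emph{One step.} Let $j\ge k_0$. Suppose that $P_j$ is a polynomial with constant Hessian $B_j$, and that
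\begin{equation}\label{eq:hyp}
\begin{gathered}
|\Psi(\cdot,S_j)-P_j|\le E_jS_j\,\omega(\cdot,S_j)\quad\text{on }\cD_{S_j},\\
\Theta(0,S_j)\le\delta_0,\qquad|B_j|+E_j+p_j\le\eta,
\end{gathered}
\end{equation}
where $\eta$ is a small constant. Let $q_j$ be the quadratic solution equal to $P_j$ at time $S_j$, and let $v=\Psi-q_j$. Then
\[
v_s+G:D^2v=0,\qquad G=\int_0^1\bigl(I+tD^2\Psi+(1-t)B_j\bigr)^{-1}dt,
\]
and $0<G\le\gamma I$ if $\eta$ is small.

On $B_{\sqrt{S_j}}$, both $P_j$ and $\ell_{S_j}$ are within $CS_j$ of $\Psi(\cdot,S_j)$. Since they are polynomials of degree at most two, $|P_j-\ell_{S_j}|\le C(|y|^2+S_j)$ everywhere. Lemma~\ref{lem:growth} then gives $|v|\le C(|y|^2+S_j)$ for $s\in J_j$. If also $|y|\ge\rho(s)$, then
\[
p_j\,\omega(y,s)\ge\exp\Bigl((\kappa_1-\kappa_0)\frac{|y|^2}{4s}\Bigr)\ge c\Bigl(1+\frac{|y|^2}{S_j}\Bigr).
\]
Hence
\begin{equation}\label{eq:lateral}
|v|\le C_2\,p_jS_j\,\omega\qquad\text{on }\cD\cap\{s\in J_j,\ |y|\ge\rho(s)\}.
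\end{equation}

Set
\[
N_j=E_j+C_2p_j/\delta,\qquad W(y,s)=\frac{v(\sqrt{S_j}\,y,S_js)}{N_jS_j}.
\]
By \eqref{eq:hyp} and \eqref{eq:lateral}, the inequality $|W|\le\Phi+\delta\Xi$ holds at $s=1$ and on the rescaled set in \eqref{eq:lateral}. The set $\{s\in J_j,\ |y|\le\rho(s)\}$ is a compact subset of $\cD$. By \eqref{eq:barrier} and the maximum principle, the inequality holds on its rescaling as well. Thus it holds on the whole domain of $W$ for $\mu/2\le s\le1$. In particular,
\begin{equation}\label{eq:vbound}
|v|\le CN_jS_j\,\omega\qquad\text{on }\cD\cap\{s\in J_j\}.
\end{equation}

Lemma~\ref{lem:local}, with $h^2=S_{j-1}/2$, now gives
\[
|D^2\Psi-B_j|\le CN_j\qquad\text{on }B_{2\sqrt{S_j}}\times[S_{j-1},\tfrac12S_j].
\]
If $\eta$ is small, then $|G-I|\le\delta$ on this cylinder, and
\begin{equation}\label{eq:thetastep}
\Theta(0,S_{j-1})\le C(|B_j|+N_j)\le\delta_0.
\end{equation}
Let $P$ be the polynomial that Lemma~\ref{lem:step} provides for $W$, and put
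\[
P_{j-1}(y)=q_j(y,S_{j-1})+N_jS_j\,P\bigl(y/\sqrt{S_j}\bigr).
\]
Then the first inequality in \eqref{eq:hyp} holds at level $j-1$, with
\begin{equation}\label{eq:recursion}
E_{j-1}=\tfrac12N_j,\qquad|B_{j-1}-B_j|\le C_1N_j.
\end{equation}

\emph{Summation.} Fix $k\ge k_0$. By Lemma~\ref{lem:growth}(ii), we can start at a large level $K>k$, depending on $u$, with $P_K$ affine, $E_K=p_k$, and $\Theta(0,S_K)\le\delta_0$. As long as the iteration runs and $j\ge k$, \eqref{eq:recursion} gives
\[
N_j\le2^{j-K}p_k+C\bar p_j,\qquad|B_j|+\sum_{i=j}^KN_i\le C\varepsilon_k.
\]
If $k_0$ is large, this keeps the smallness condition in \eqref{eq:hyp} in force. The iteration therefore reaches $j=k$, and $N_k\le C\bar p_k$. The proposition follows from \eqref{eq:vbound} and \eqref{eq:thetastep}.
\end{proof}

\begin{cor}\label{cor:pointwise}
In the setting of Proposition~\ref{prop:iteration}, let $T_k=\frac34S_k$. For all large $k$,
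\[
\min\{1,|D^2\Psi-B_k|\}\le C\bar p_k\,\omega_{\kappa_2}\qquad\text{on }\cD\cap\{T_{k-1}\le s\le T_k+1\}.
\]
\end{cor}

\begin{proof}
Fix such a point $(y,s)$. We may assume that $\bar p_k\omega_{\kappa_2}(y,s)$ is less than a small constant. Let
\[
h=\frac{s}{4(\sqrt s+|y|)}.
\]
The cylinder $B_h(y)\times[s-h^2,s+h^2]$ lies in $\{s\in J_k\}$, and each $\omega_{\kappa_i}$ varies on it by at most a dimensional factor. In particular $p_k\omega_{\kappa_2}<1$ on the cylinder. By the definition of $p_k$, its points $(y',s')$ satisfy $|y'|<\rho(s')$, so it lies in $\cD$. On this cylinder \eqref{eq:weighted} gives
\[
h^{-2}|\Psi-q_k|\le C\bar p_k\Bigl(1+\frac{|y|^2}s\Bigr)\omega_{\kappa_1}(y,s)\le C\bar p_k\,\omega_{\kappa_2}(y,s)\le1.
\]
Now apply Lemma~\ref{lem:local}.
\end{proof}

\section{Uniqueness and existence}\label{sec:classification}

We keep the set $\Omega$ and the notation of Section~\ref{sec:estimates}.

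\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
Let $u_1,u_2$ be normalized solutions with gradient image $\Omega$. Then $u_1(x)=u_2(x+\xi)+C$ for some $\xi$ with $b\cdot\xi=0$ and some $C\in\R$.
\end{prop}

\begin{proof}
Let $\Psi_1,\Psi_2$ be the corresponding functions on $\cD$, and let $w=\Psi_1-\Psi_2$. In this proof $\omega$, $\Phi$ and $\Xi$ carry the index $\kappa_2$. We have
\[
w_s+G:D^2w=0,\qquad G=\int_0^1\bigl(I+tD^2\Psi_1+(1-t)D^2\Psi_2\bigr)^{-1}dt\le I.
\]
For large $k$, let $G_k$ be the constant matrix obtained by replacing each $D^2\Psi_i$ in this formula by the matrix $B_k$ of that solution. Then $G_k\to I$. By Corollary~\ref{cor:pointwise},
\begin{equation}\label{eq:coeff}
|G-G_k|\le C\bar p_k\,\omega\qquad\text{on }\cD\cap\{T_{k-1}\le s\le T_k\}.
\end{equation}
For $0<\varepsilon\le1$, the difference $w^\varepsilon=\Psi_1(y,s+\varepsilon)-\Psi_2(y,s)$ satisfies the analogous equation. Its coefficients also obey \eqref{eq:coeff}.

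Suppose that $P_k$ is a polynomial with constant Hessian $H_k$, that $E_k>0$, and that
\begin{equation}\label{eq:whyp}
|w(\cdot,T_k)-P_k|\le E_kT_k\,\omega(\cdot,T_k)\qquad\text{on }\cD_{T_k}.
\end{equation}
Let $q=P_k+(T_k-s)\,G_k:H_k$. By \eqref{eq:coeff},
\begin{equation}\label{eq:source}
|(\partial_s+G:D^2)(w-q)|\le C_3\bar p_k|H_k|\,\omega,
\end{equation}
and likewise for $w^\varepsilon-q$. Set
\[
N_k=E_k+C_3\bar p_k|H_k|/\delta,\qquad W(y,s)=\frac{(w-q)(\sqrt{T_k}\,y,T_ks)}{N_kT_k}.
\]
We claim that
\begin{equation}\label{eq:Wbound}
|W|\le\Phi+\delta\Xi\qquad\text{for }\mu\le s\le1.
\end{equation}

No boundary condition is needed for this. Since $r(s)\to\infty$, every ray in direction $b$ eventually enters $\Omega$. By convexity, $\overline\Omega+\varepsilon b\subset\Omega$. Thus $\Psi_1(\cdot,s+\varepsilon)$ is smooth near $\overline{\cD_s}$. Extend $\Psi_2$ to $\overline\cD$ by means of the lower semicontinuous function $u_2^*$. Define $W^\varepsilon$ from $w^\varepsilon$ in the same way as $W$, and let
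\[
Z=W^\varepsilon-\Phi-\delta\Xi.
\]
This function is upper semicontinuous. By Lemma~\ref{lem:growth}, it tends to $-\infty$ as $|y|\to\infty$, uniformly for $\mu\le s\le1$. If its supremum is positive, it is therefore attained.

The maximum point is not on the lateral boundary. Otherwise $u_2^*$ would be touched from below by a smooth function at a point of $\partial\Omega$. It would have a subgradient there, and the point would belong to $Du_2(\R^n)=\Omega$.

The maximum point is not on $\{s=1\}$, by \eqref{eq:whyp} and because $w^\varepsilon\le w$. At any other maximum point, $Z_s\le0$ and $D^2Z\le0$, which contradicts \eqref{eq:barrier} and \eqref{eq:source}. Hence $Z\le0$. Letting $\varepsilon\to0$, and then exchanging the two solutions, proves \eqref{eq:Wbound}.

For large $k$, all hypotheses of Lemma~\ref{lem:step} now hold. We obtain \eqref{eq:whyp} at level $k-1$, with
\[
E_{k-1}=\tfrac12N_k,\qquad|H_{k-1}|\le|H_k|+C_1N_k.
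\]
The quantity $m_k=|H_k|+2C_1E_k$ therefore satisfies
\[
m_{k-1}\le|H_k|+2C_1N_k\le(1+C\bar p_k)\,m_k.
\]

Fix a large $k$. By Lemma~\ref{lem:growth}(ii), we may start at a level $K>k$ with $H_K=0$, and $E_K\to0$ as $K\to\infty$. Since $\sum\bar p_j<\infty$, the resulting $m_k$ tends to $0$. So $w(\cdot,T_k)$ is a locally uniform limit of affine functions, and hence is affine.

It follows that $u_1^*-u_2^*$ is affine on $\Omega$, that is, $u_1(x)=u_2(x+\xi)+C$. Equation \eqref{eq:norm} then forces $b\cdot\xi=0$.
\end{proof}

\subsection{Existence}

In terms of $\psi=u^*-Q$, equation \eqref{eq:norm} reads
\begin{equation}\label{eq:psi}
\log\det(I+D^2\psi)+b\cdot D\psi=0.
\end{equation}
Consider a half-space $\mathcal H=\{\nu\cdot y<h\}$ with $|\nu|=1$ and $c=-\nu\cdot b>0$. The positive convex function
\[
\psi_{\mathcal H}(y)=-\frac1c\int_{h-\nu\cdot y}^\infty\log(1-e^{-ct})\,dt
\]
solves \eqref{eq:psi} in $\mathcal H$. It tends to $0$ along rays in direction $b$, and its inward derivative is $-\infty$ on $\partial\mathcal H$. Hence $u_{\mathcal H}=(Q+\psi_{\mathcal H})^*$ is a solution of \eqref{eq:norm} with $D^2u_{\mathcal H}\le I$. These are the fronts of \cite{Wang}.

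\begin{lem}\label{lem:polyhedral}
Let $\mathcal H_1,\dots,\mathcal H_m$ be half-spaces as above. There is a normalized solution with gradient image $\Omega^m=\bigcap_{i\le m}\mathcal H_i$.
\end{lem}

\begin{proof}
Call a convex function $v$ on $\R^n$ a subsolution if
\[
\det D^2v\ge\exp\{b\cdot(x-Dv)\}
\]
in the viscosity sense. By Jensen's lemma \cite{CIL}, this is equivalent to the validity of the inequality at almost every point of twice differentiability.

For matrices $M,M'\ge0$ we have
\[
\det(I+M+M')\le\det(I+M)\det(I+M').
\]
Thus $\psi^+=\sum_i\psi_{\mathcal H_i}$ satisfies \eqref{eq:psi} in $\Omega^m$ with $\le$ in place of equality. Its gradient blows up on $\partial\Omega^m$. It follows that $u^-=(Q+\psi^+)^*$ is a smooth entire subsolution, and $u^-\le\min_iu_{\mathcal H_i}$.

Let $u$ be the supremum of all subsolutions lying below $\min_iu_{\mathcal H_i}$. It is a subsolution. For $\xi\in\R^n$, the function
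\[
\tfrac12\bigl(u(x+\xi)+u(x-\xi)\bigr)-\tfrac12|\xi|^2
\]
is again a subsolution, by the concavity of $\log\det$. It lies below each $u_{\mathcal H_i}$, because $D^2u_{\mathcal H_i}\le I$. So it lies below $u$. Hence $u\in C^{1,1}$ and $D^2u\le I$.

Next, no smooth strictly convex strict local subsolution touches $u$ from below. At a point where $u=u_{\mathcal H_i}$ for some $i$, it would also touch the solution $u_{\mathcal H_i}$ from below, which is impossible. At any other point, the usual local modification in Perron's method \cite{CIL} would produce a larger admissible subsolution. Thus $u$ solves \eqref{eq:norm} in the viscosity sense and almost everywhere. The right-hand side is locally Lipschitz and $D^2u\le I$, so the equation is locally uniformly elliptic. Hence $u$ is smooth \cite{CC}.

Taking Legendre transforms in $u^-\le u\le u_{\mathcal H_i}$ shows that $\Omega_u=\Omega^m$ and $0\le u^*-Q\le\psi^+$. Along a ray in direction $b$, the function $\Theta$ is therefore monotone and integrable. So it tends to $0$, and $u$ is normalized.
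\end{proof}

\begin{prop}\label{prop:exist}
There is a normalized solution with gradient image $\Omega$.
\end{prop}

\begin{proof}
If $\Omega=\R^n$, take $u=Q$. Otherwise choose countably many open half-spaces $\mathcal H_i\supset\Omega$ whose closures intersect in $\overline\Omega$. Since $r(s)\to\infty$, their outer normals satisfy $\nu_i\cdot b<0$. Let $u^m$ be the solution given by Lemma~\ref{lem:polyhedral}, with associated functions $\psi^m$ and $\Theta^m$. Since $\Omega^m\supset\Omega$, Proposition~\ref{prop:iteration} gives
\begin{equation}\label{eq:uniformtheta}
\Theta^m(0,S_{k-1})\le C\varepsilon_k\le\delta_0\qquad\text{for all }m\text{ and all }k\ge k_0.
\end{equation}

By Lemma~\ref{lem:growth}(i) with $S=S_{k_0}$ and $s=0$, there are affine functions $\ell^m$ such that
\[
\ell^m\le\psi^m\le\ell^m+C'(1+|y|^2)\quad\text{on }\Omega^m,\qquad|b\cdot D\ell^m|\le\delta_0.
\]
Here $C'$ is independent of $m$. Translating $u^m$ orthogonally to $b$ and adding a constant, we may assume that the coefficients of $\ell^m$ are bounded. Then the functions $u^m$ are locally uniformly bounded, and $D^2u^m\le I$. By the equation, their Hessians are also locally uniformly positive. A subsequence converges smoothly on compact sets to a solution $u$ of \eqref{eq:norm} with $D^2u\le I$.

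The open set $\Omega_u$ lies in every $\overline{\Omega^m}$, and hence in $\Omega$. Conversely, $u^*\le\liminf(u^m)^*<\infty$ on $\Omega$. Thus $\Omega_u=\Omega$. Finally, \eqref{eq:uniformtheta} passes to the limit and shows that $\inf\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The reduction at the start of Section~\ref{sec:test} depends only on the equation, on $A$, and on the choice of a point of $\Omega$. After it, Proposition~\ref{prop:exist} gives existence and Proposition~\ref{prop:unique} gives uniqueness. Adding a constant, or translating by $\xi$ with $b\cdot\xi=0$, preserves the equation and both invariants.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:image}]
For each $A\in\cA$, the functions $r$ and $d$ are comparable. Hence the condition in (i) says that $\lambda(\Omega,A)<\infty$ for one, and then for every, $A\in\cA$. It is necessary by Theorem~\ref{thm:necessary}.

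To see that it is sufficient, change variables so that $a=b$ and $y_0=0$. Let $\Pi$ be the orthogonal projection onto $\R b$, and let
\[
A_\varepsilon=\Pi+\varepsilon(I-\Pi)\in\cA.
\]
Let $\{\nu\cdot y<h\}\supset\Omega$ with $|\nu|=1$, so that $h>0$ and $\nu\cdot b\le0$. In the norm $|A_\varepsilon^{-1/2}\,\cdot\,|$, the distance from $sb$ to the boundary of this half-space is at least
\[
\frac{h+s|\nu\cdot b|}{\sqrt{\varepsilon+|\Pi\nu|^2}}\ge\min\Bigl\{\frac{d(s)}{\sqrt{2\varepsilon}},\frac{s|b|}{\sqrt2}\Bigr\}.
\]
Therefore $\lambda(\Omega,A_\varepsilon)\le2\varepsilon\lambda(\Omega,I)$. This is less than $1$ for small $\varepsilon$, and Theorem~\ref{thm:classification} applies.

Under the hypothesis of (ii), $\lambda(\Omega,A)=0$ for every $A\in\cA$. The assertion then follows from Theorems~\ref{thm:necessary} and~\ref{thm:classification}.
\end{proof}

\end{document}
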